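\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{introfive}{Theorem \ref{five}}
\newtheorem*{intromain}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathrm K}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\Boot}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\Rep}{\mathcal R}
\newcommand{\Int}{\mathfrak Q}
\newcommand{\h}{\mathsf h}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\bx}{\mathbf x}
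\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inc}{in}

\title{The range of filtrated K-theory is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For C*-algebras with a finite chain of ideals, the range of filtrated
K-theory consists of the countable exact modules. We show that this
description fails over a five-point space and that it has no effective
replacement in general: over one fixed finite space, Hilbert's tenth problem
reduces to the question whether a finitely generated exact module comes from
a C*-algebra.
\end{abstract}

\maketitle

\section{Introduction}

An invariant of C*-algebras takes values in some algebraic category, and the
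\emph{range problem} asks which objects of that category occur. A solution
supplies the existence half of a classification theorem. For ordinary
K-theory the answer is simple, since every countable $\Z/2$-graded abelian
group occurs.

We study this problem for C*-algebras over a finite $T_0$-space $X$. Such an
algebra $A$ has a subquotient $A(Y)$ for each locally closed subset
$Y\subseteq X$. The \emph{filtrated K-theory} $\FK(A)$ of Meyer and
Nest~\cite{MN12} is the family of groups $\K_*(A(Y))$, viewed as a module
over the category $\NT$ of all natural transformations between them. This
module is \emph{exact}, meaning that its six-term sequences are exact. We
call a module \emph{realizable} if it is isomorphic to $\FK(A)$ for a
separable C*-algebra $A$ over $X$.

\subsection*{The range in the known cases.}
Meyer and Nest ask two things of such an invariant, a universal coefficient
theorem and a precise description of its range
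\cite[Section~1.1]{MN12}. They obtain both when the open subsets of $X$ form
a chain; then a countable module is realizable if and only if it is exact.
Bentmann and K\"ohler~\cite{BK} extend their results to accordion spaces and
show that the universal coefficient theorem fails for all other connected
spaces.

Less is known about the range. Over a space with at most four points,
realizable modules have projective dimension at most two~\cite{Ben}, and
countable modules of projective dimension at most two are always
realizable~\cite{BM}. This description breaks down at five points, where
Bentmann~\cite{Ben} found a realizable module of projective dimension three.
Arklint, Bentmann and Katsura~\cite{ABKrange} determine, for every finite
space, the range of a reduced invariant on purely infinite graph algebras.
The range of $\FK$ itself has remained undetermined. To our knowledge, no
countable exact module was known to lie outside it.

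\subsection*{The range for arbitrary finite spaces.}
We first give such a module. The obstruction is a parity condition on six
K-groups.

\begin{introfive}
Over a certain five-point space there is an exact $\NT$-module with
finitely generated entries that is not realizable.
\end{introfive}

One might hope to repair the description by adding further conditions. Our
main result shows that no decidable condition will do.

\begin{intromain}
There are a finite $T_0$-space $X$ and an algorithm that assigns to each
polynomial $f$ with integer coefficients an exact $\NT$-module $M_f$ with
finitely generated entries, such that for every subring $R\subseteq\Q$,
\[
 M_f\otimes R\text{ is realizable}\iff f\text{ has a zero over }R.
\]
In particular, it is undecidable whether an exact module over this space
with finitely generated entries is realizable.
\end{intromain}

Every realizable module comes from a stable Kirchberg $X$-algebra in the
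bootstrap class, so the theorem also applies to these algebras. It implies
that the range is not closed under direct summands and that realizability
cannot be tested one prime at a time (Corollary~\ref{consequences}). The case
$R=\Q$ is a reduction from Hilbert's tenth problem over $\Q$, whose
unsolvability was recently announced in~\cite{OAI}; we do not use that
result. Our space $X$ is very large, and we do not determine the individual
spaces for which the problem is decidable.

One difficulty is that $\NT$ is not known explicitly. Meyer and Nest ask
whether the maps in the six-term sequences and their obvious relations
always describe it, and expect that they do not \cite[Section~1.3]{MN12};
see also \cite[Section~3]{ABKred}. Proposition~\ref{notgenerated} shows that
these maps need not even generate $\NT$. We get around this by taking $X$ to
be the product of a finite model of a torus and a chain of three points.
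With coefficients in a field, an object filtered by a chain is a direct sum
of interval objects. Nadareishvili~\cite{Nad} uses this splitting over the
prime fields to classify localizing subcategories. We apply it over the
function field of the character torus, to the objects that represent $\FK$.
It follows that near a generic character, $\FK$ sees only the homology of a
three-step filtered complex. Realizability then becomes the question whether
a class in $\Ext^4$ is a product of two classes in $\Ext^2$.

Passing to a generic point in order to make morphisms invisible is familiar
from Oppermann's work on dimensions of triangulated categories~\cite{Opp}.
Diophantine equations were encoded by a bilinear homotopy operation
in~\cite{CKMVW}, for the extension problem for continuous maps. Non-realizable
summands of realizable modules appear in~\cite{BKS}, for Tate cohomology.

Section~\ref{prelim} fixes notation. Section~\ref{diagrams} translates the
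problem into diagrams of $\KU$-modules and collects some facts valid for all
finite spaces. Section~\ref{examples} contains the two explicit examples. In
Section~\ref{torus} we relate realizability to Yoneda products, and in
Section~\ref{dioph} we prove Theorem~\ref{main}.

\section{Preliminaries}\label{prelim}

The material on C*-algebras in this section is taken from \cite{MN09,MN12}.
Let $X$ be a finite $T_0$-space and let $O_x$ be the smallest open set
containing $x$. We write $x\le y$ if $O_x\subseteq O_y$. This is the reverse
of the order used in \cite{MN12}. The open sets are the downward closed
sets.

The Kasparov category $\mathfrak{KK}(X)$ of separable C*-algebras over $X$
is triangulated by mapping cones. It receives the universal split exact,
C*-stable, homotopy invariant functor. It has objects $i_x\mathbb C$ with
\[
 \KK_*(X;i_x\mathbb C,A)\cong\K_*(A(O_x)),
\]
and the \emph{bootstrap class} $\Boot(X)$ is the localizing subcategory that
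they generate. Each object of $\Boot(X)$ is isomorphic in
$\mathfrak{KK}(X)$ to a stable Kirchberg $X$-algebra.

The objects of $\NT$ are the locally closed subsets of $X$, and
$\NT_*(Y,Z)$ is the $\Z/2$-graded group of natural transformations
$\K_*(A(Y))\to\K_*(A(Z))$. A \emph{module} is a graded additive functor from
$\NT$ to $\Z/2$-graded abelian groups. A disconnected set is the direct sum
of its components in $\NT$, so it suffices to consider connected sets.

Let $\Ch(X)$ be the order complex. Let $\Delta(Y,Z)\subseteq\Ch(X)$ be the
union of the open simplices with largest vertex in $Y$ and smallest vertex
in $Z$. In particular, $\Delta(Y,Y)=\Ch(Y)$ is compact.

\begin{theorem}[Meyer--Nest {\cite[Section~2]{MN12}}]\label{repr}
There are commutative algebras $\Rep_Y\in\Boot(X)$ with
$\Rep_Y(Z)=\mathrm C_0(\Delta(Y,Z))$ such that the class of the unit in
$\K_0(\Rep_Y(Y))$ induces natural isomorphisms
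$\KK_*(X;\Rep_Y,A)\cong\K_*(A(Y))$. Hence
\[
 \NT_*(Y,Z)\cong\KK_*(X;\Rep_Z,\Rep_Y)\cong\K^*(\Delta(Y,Z)).
\]
\end{theorem}

\begin{definition}
A module $M$ is \emph{exact} if the six-term sequence formed by $M(O)$,
$M(Y)$ and $M(Y\setminus O)$ is exact whenever $O$ is open in a locally
closed set $Y$. It is \emph{of finite type} if all groups $M(Y)$ are finitely
generated.
\end{definition}

An extension of exact modules is exact, by the long exact homology sequence.
The groups $\NT_*(Y,Z)$ are finitely generated by Theorem~\ref{repr}. So a
module of finite type is given by finitely many integer matrices, which
present its entries and describe the action of fixed generators of these
groups. This is the input format in our algorithmic statements.

\begin{theorem}[Davis--Putnam--Robinson, Matiyasevich \cite{Mat}]\label{DPRM}
No algorithm decides whether a polynomial in several variables with integer
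coefficients has an integer zero.
\end{theorem}

\section{Diagrams of $\KU$-modules and k-invariants}\label{diagrams}

\subsection{The bootstrap class as a category of diagrams}
Let $\D(X)$ be the homotopy category of the $\infty$-category of functors
from $(X,\le)$ to $\KU$-modules with countable homotopy groups. We write
$[D,E]$ for its morphism groups and $D[1]$ for the shift, so that
$\pi_n(D[1])=\pi_{n-1}D$. Let $\Pi_x$ be the diagram with value $\KU$ at all
$y\ge x$ and $0$ elsewhere. Then $[\Pi_x,D]_*=\pi_*D_x$. The following
comparison is a standard d\'evissage.

\begin{lemma}\label{comparison}
There is an exact functor $\mathbf K\colon\mathfrak{KK}(X)\to\D(X)$, where
$(\mathbf KA)_x$ is the K-theory spectrum of $A(O_x)$. The map
$\KK_*(X;A,B)\to[\mathbf KA,\mathbf KB]_*$ is bijective for $A\in\Boot(X)$
and all $B$, and $\mathbf K$ restricts to an equivalence
$\Boot(X)\simeq\D(X)$.
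\end{lemma}

\begin{proof}
K-theory lifts to a functor from separable C*-algebras to $\KU$-modules that
is homotopy invariant and C*-stable, preserves countable direct sums, and
sends extensions to fibre sequences; see \cite{LN}. The universal property
of $\mathfrak{KK}(X)$ gives $\mathbf K$, which is exact because it preserves
mapping cone sequences. It sends $i_x\mathbb C$ to $\Pi_x$, so the
comparison map is bijective for $A=i_x\mathbb C$. The objects $A$ with this
property form a localizing subcategory, which therefore contains
$\Boot(X)$.

Suppose that $D$ vanishes outside an upward closed set $Y$, and let $x$ be
minimal in $Y$. The cone of $\Pi_x\otimes_{\KU}D_x\to D$ vanishes outside
$Y\setminus\{x\}$, and $D_x$ is the cone of a map between countable sums of
shifts of $\KU$. By induction on $|Y|$, the diagram $D$ comes from
$\Boot(X)$.
\end{proof}

We identify $\Boot(X)$ with $\D(X)$ and write $F$ for $\FK$. We write $D(Y)$
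for the K-theory spectrum of the subquotient at $Y$. Thus $D(O_x)=D_x$ and
$(FD)(Y)=\pi_*D(Y)$, and the six-term sequences come from triangles of these
spectra. Applying the lemma to $\Rep_Y$ gives $\FK(A)\cong F(\mathbf KA)$
for every $A$. So the realizable modules are exactly the modules $FD$ with
$D\in\D(X)$.

Call $D$ \emph{finite} if all groups $\pi_nD_x$ are finitely generated. The
objects $\Rep_Y$ are finite. We abbreviate $D\otimes\Q$ to $D_\Q$.

\begin{lemma}\label{lattice}
Let $R\subseteq\Q$ be a subring.
\begin{enumerate}
\item If $D$ and $E$ are finite, then $[D,E]$ is finitely generated and
$[D\otimes R,E\otimes R]=[D,E]\otimes R$. Moreover,
$F(D\otimes R)=FD\otimes R$.
\item A diagram whose homotopy groups are finite-dimensional $\Q$-vector
spaces is isomorphic to $D_\Q$ for some finite $D$.
\item The groups $\Hom$ and $\Ext^1$ between modules of finite type are
finitely generated and commute with $-\otimes\Q$.
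\end{enumerate}
\end{lemma}

\begin{proof}
By the induction in the previous proof, a finite object is built from the
$\Pi_x$ by finitely many shifts and cones. This gives (1). A diagram as in
(2) is built in the same way from the $(\Pi_x)_\Q$. By (1), a map between
rationalized finite objects has a non-zero multiple that is integral, and
this multiple has an isomorphic cone. This gives (2). For (3), a module of
finite type has a resolution by finitely generated free modules.
\end{proof}

A map $\zeta\colon D\to E[1]$ is a \emph{ghost} if $F\zeta=0$. Its fibre
$D'$ then gives an extension $0\to FE\to FD'\to FD\to0$, whose class we
denote by $[\zeta]\in\Ext^1(FD,FE)$. The assignment $\zeta\mapsto[\zeta]$ is
natural in $D$ and $E$, and hence additive. We use the same terminology for
other homological functors.

\subsection{k-invariants}
Let $T$ be a finite poset and let $N$ be a $T$-diagram of spectra. Each
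$\pi_nN$ is a diagram of abelian groups, which we regard as a diagram of
Eilenberg--Mac Lane spectra. The Postnikov truncation $\tau_{[n,n+1]}N$ is
classified by a natural map
\[
 \kappa_n(N)\colon\pi_nN\longrightarrow(\pi_{n+1}N)[2].
\]
These maps commute with rationalization. If $N$ is rational, then
$\kappa_n(N)$ is a class in $\Ext^2(\pi_nN,\pi_{n+1}N)$, computed in
$T$-diagrams of $\Q$-vector spaces.

\begin{lemma}\label{kinv}
\begin{enumerate}
\item The composite of $\kappa_n(N)$ and $\kappa_{n+1}(N)[2]$ vanishes.
\item Let $N'\xrightarrow{f}N''\to N\to N'[1]$ be a triangle of rational
diagrams. Up to sign, the composite
\[
 \coker\pi_nf\to\pi_nN\xrightarrow{\kappa_n}(\pi_{n+1}N)[2]\to
 (\ker\pi_nf)[2]
\]
is the class of $0\to\ker\pi_nf\to\pi_nN'\to\pi_nN''\to\coker\pi_nf\to0$.
\item Let $L,L'$ be diagrams of finitely generated abelian groups. The group
of maps of diagrams of spectra $L\to L'[2]$ is finitely generated, and it
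commutes with $-\otimes R$ for subrings $R\subseteq\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Up to a shift, $\kappa_n$ factors through the projection from
$\tau_{[n+1,n+2]}N$ to its lower homotopy object. The next map in the
triangle containing this projection is $\kappa_{n+1}$.

(2) The cone of $\tau_{\ge n}f$ has $\pi_n$ equal to $\coker\pi_nf$. It maps
both to $N$ and to the two-term complex $\pi_nN'\to\pi_nN''$ in degrees
$n+1$ and $n$. Naturality of $\kappa_n$ for these two maps identifies the
composite with the k-invariant of the two-term complex. Up to sign, this is
its Yoneda class.

(3) The diagram of spectra $L$ has a cell structure with finitely many free
cells in each dimension. Maps to $L'[2]$ or $(L'\otimes R)[2]$ depend only
on a finite skeleton.
\end{proof}

\section{Two examples}\label{examples}

\subsection{An exact module that is not realizable}
Let $X=\{0,1,2,3,4\}$, where a non-empty set is open if it contains $0$.
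This is the space called $Z_4$ in \cite{Ben}. The connected locally closed
sets are the points $\{j\}$ with $1\le j\le4$ and the sets
$Y_J=J\cup\{0\}$ with $J\subseteq\{1,2,3,4\}$. An object of $\D(X)$ is given
by $\KU$-modules $D_0$ and $D(j)$ with maps
$\partial_j\colon D(j)\to D_0[1]$, and there are triangles
\[
 D_0\to D(Y_J)\to\bigoplus_{j\in J}D(j)\to D_0[1].
\]
Put $G=\Z^4/\Z(1,1,1,1)$, and let $e_j\in G$ be the image of the $j$th basis
vector. Put $G_J=G/\langle e_j\mid j\in J\rangle$. This group is free of
rank $3-|J|$ for $|J|\le3$ and vanishes for $|J|=4$.

\begin{lemma}\label{parity}
Suppose that $\pi_0D_0=G$, $\pi_1D_0=\Z/2$, $\pi_0D(j)=\Z/2$ and
$\pi_1D(j)=\Z$. Suppose that $\partial_j$ sends $1\in\Z$ to $e_j$ and is
bijective on $\Z/2$. Then the number of two-element sets $J$ for which
$\pi_0D(Y_J)$ is torsion-free is even.
\end{lemma}

\begin{proof}
For $J=\{i,j\}$ we have an extension
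\begin{equation}\label{pairext}
 0\to G_J\to\pi_0D(Y_J)\to\Z/2\to0.
\end{equation}
If $\{k,l\}$ is the complement of $J$, then $g\mapsto g_k-g_l$ identifies
$G_J$ with $\Z$. So $\pi_0D(Y_J)$ is torsion-free exactly when the class
$\varepsilon_J\in\Z/2$ of \eqref{pairext} is non-zero.

Choose $b_j\colon\KU/2\to D(j)$ bijective on $\pi_0$, and put
$u_j=\partial_jb_j$. All $u_j$ induce the same map on homotopy groups. By
the universal coefficient theorem, $w_j=u_j-u_1$ lies in
$\Ext^1(\Z/2,G)=G/2G$. The map $(b_i,-b_j)$ extends to a morphism from the
triangle of $u_i-u_j$ to the triangle defining $D(Y_J)$. It shows that
$\varepsilon_J$ is the image of $w_i-w_j$ in $G_J/2G_J$. Represent $w_i$ by
a vector $(w_{ik})_k$ over $\Z/2$. Then
\[
 \varepsilon_{\{i,j\}}=\sum_{k\notin\{i,j\}}(w_{ik}+w_{jk}).
\]
In the sum over all six pairs, each $w_{ik}$ with $k\ne i$ occurs twice.
Hence $\sum_J\varepsilon_J=0$.
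\end{proof}

\begin{theorem}\label{five}
Over this five-point space there is an exact module of finite type that is
not realizable.
\end{theorem}

\begin{proof}
Define $D'$ by $D'_0=G\otimes\KU$, $D'(j)=\KU[1]$ and $\partial_j=e_j$. Then
$FD'$ is torsion-free, $\pi_0D'(Y_J)=G_J$, and $\pi_1D'(Y_J)=0$ for
$|J|\le3$. Define $D''$ by $D''_0[1]=D''(j)=\KU/2$ and
$\partial_j=\mathrm{id}$. Then $\pi_0D''(Y_J)$ is the kernel of the sum map
$(\Z/2)^J\to\Z/2$, and $\pi_1D''(Y_J)=0$ for $J\ne\emptyset$.

Let $Y=Y_{\{1,2\}}$. The space $\Delta(Y_J,Y_{J'})$ is a star with $|J|$
legs, of which $|J\setminus J'|$ lack their endpoint. The space
$\Delta(\{j\},Y_J)$ is a half-open interval if $j\in J$ and an open interval
otherwise. The space $\Delta(Y_J,\{j\})$ is a point if $j\in J$ and is empty
otherwise. Theorem~\ref{repr} gives $\NT_*(Y,Y)=\Z\cdot\mathrm{id}$. It also
shows that the other non-zero groups with source or target $Y$ occur for the
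following connected sets $Z$:
\[
\begin{array}{ll}
\NT_0(Z,Y)\colon & Z=Y_J\text{ with }J\subsetneq\{1,2\};\\
\NT_1(Z,Y)\colon & Z=\{3\},\ \{4\},\text{ or }Y_J\text{ with }J\supseteq\{3,4\};\\
\NT_0(Y,Z)\colon & Z=\{1\},\ \{2\},\text{ or }Y_J\text{ with }J\supsetneq\{1,2\};\\
\NT_1(Y,Z)\colon & Z=Y_J\text{ with }J\subseteq\{3,4\}.
\end{array}
\]
In the first two rows, $\pi_0D''(Z)$ and $\pi_1D''(Z)$ vanish, respectively.
In the last two rows, $\pi_0D'(Z)$ and $\pi_1D'(Z)$ vanish, respectively.
Therefore we get a module homomorphism $h\colon FD''\to FD'/2$ by taking the
isomorphism $\pi_0D''(Y)\cong\Z/2\cong\pi_0D'(Y)/2$ on this entry and zero
on all other entries.

Pull back $0\to FD'\xrightarrow{2}FD'\to FD'/2\to0$ along $h$. The result is
an extension $M$ of $FD''$ by $FD'$, so it is exact and of finite type. Away
from $Y$ it agrees with $FD'\oplus FD''$. Hence a realization of $M$ would
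satisfy the hypotheses of Lemma~\ref{parity}. But the even part of $M(Y_J)$
is $\Z$ for $J=\{1,2\}$ and $\Z\oplus\Z/2$ for the other five pairs.
\end{proof}

\subsection{Natural transformations}
For larger spaces, a module cannot be defined by prescribing its six-term
sequences alone.

\begin{proposition}\label{notgenerated}
If $\Ch(X)$ is homeomorphic to $\mathbb{CP}^2$, then the maps in the
six-term sequences do not generate $\NT$. The face poset of a triangulation
of $\mathbb{CP}^2$ is such a space.
\end{proposition}

\begin{proof}
Complex conjugation $\psi$ acts on the K-groups of all subquotients of the
commutative algebra $\Rep_X$. It commutes with the maps in the six-term
sequences up to sign; the sign comes from Bott periodicity. So if
$\nu\in\NT_0(X,X)$ is a sum of composites of these maps, then
$\psi(\nu[1])\equiv\nu[1]$ modulo $2$ in $\K^0(\mathbb{CP}^2)=\Z[x]/(x^3)$.
Here $1+x$ is the class of the Hopf bundle. By Theorem~\ref{repr} there is
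$\nu$ with $\nu[1]=1+x$. But $\psi(1+x)=1-x+x^2$.
\end{proof}

\section{Filtered objects over a torus}\label{torus}

\subsection{Splitting at the generic point}
Fix $d\ge1$. Let $T$ be the product of $d$ copies of the four-point poset
whose order complex is a circle, and put
\[
 X=T\times\{1<2<3\},\qquad S=\Q[t_1^{\pm1},\dots,t_d^{\pm1}].
\]
The classifying space of $T$ is $B\Z^d$. So an $S$-module gives a
$T$-diagram of vector spaces whose maps are invertible, that is, a local
system. This identification preserves $\Ext$-groups and Yoneda products,
because both sides compute the cohomology of the torus with local
coefficients.

For a commutative $\Q$-algebra $S'$, let $\F(S')$ be the derived category of
diagrams $N_1\to N_2\to N_3$ of $2$-periodic complexes of $S'$-modules with
countable homology. A bounded complex gives a $2$-periodic one by summing
its even and its odd terms. Since $\KU_\Q\simeq\Q[u^{\pm1}]$, passing to
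local systems defines an exact functor $\Phi\colon\F(S)\to\D(X)$.

An \emph{interval diagram} in $\F(S')$ has value $S'$ on an interval of
$\{1,2,3\}$, with identity maps, and value $0$ elsewhere. For an interval
$I=[i,j]$, let $N_I$ be the cone of $N_{i-1}\to N_j$, where $N_0=0$. The six
functors $N\mapsto H_*(N_I)$ are represented by shifts of the six interval
diagrams.

\begin{lemma}\label{generic}
There is a non-zero $g\in S$ with the following property. Put
$\bar S=S[1/g]$, and let $\Int\subseteq\F(\bar S)$ be the full subcategory
of finite direct sums of shifts of interval diagrams. Then there is a graded
additive contravariant functor $Y\mapsto Q_Y$ from $\NT$ to $\Int$ such that
\[
 (F\Phi N)(Y)\cong\Hom_*(Q_Y,N),
\]
naturally in $Y$ and in $N\in\F(\bar S)$.
\end{lemma}

\begin{proof}
On rational diagrams, $\Phi$ has a left adjoint, namely left Kan extension
along $T\to B\Z^d$. It sends each $(\Pi_x)_\Q$ to an interval diagram over
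$S$. Hence it sends $(\Rep_Y)_\Q$ to a perfect object $Q_Y$ of $\F(S)$, and
the formula holds over $S$.

Now extend scalars to the fraction field of $S$. The path algebra of
$1\to2\to3$ over a field is hereditary, so $Q_Y$ becomes isomorphic to its
homology. A finite-dimensional representation of this quiver is a direct sum
of interval representations. So $Q_Y$ becomes a finite sum of shifts of
interval diagrams; compare \cite[Section~2]{Nad}. Morphism groups between
perfect objects commute with localization, and there are only finitely many
$Y$. Hence these isomorphisms and their inverses are defined over $S[1/g]$
for some $g\neq0$. Replace $Q_Y$ by $Q_Y\otimes_S\bar S$.
\end{proof}

We fix such a $g$. A \emph{$\Int$-module} is a contravariant additive functor
from $\Int$ to abelian groups. For $N\in\F(\bar S)$, let $\h N$ be the
$\Int$-module $\Hom(-,N)$. Restriction along $Y\mapsto Q_Y$ is an exact
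functor $\Psi$ from $\Int$-modules to $\NT$-modules, and
\[
 \Psi\h=F\Phi.
\]
For a $\Int$-module $\mathcal M$, let $\mathcal M_I$ be the graded
$\bar S$-module obtained by evaluating it on the object that represents
$H_*(N_I)$. We write $\mathcal M_{12}$ for $\mathcal M_{[1,2]}$, and so on.
For $z\in T$ we have $(F\Phi N)(O_z\times I)=H_*(N_I)$. The Yoneda lemma
therefore gives
\begin{equation}\label{localsystem}
 \bigl(z\mapsto(\Psi\mathcal M)(O_z\times I)\bigr)
 \cong\text{the local system of }\mathcal M_I,
\end{equation}
compatibly with the six-term maps between different intervals $I$.

For a graded $\bar S$-module $W$, let $cW$ be the constant diagram $W=W=W$
with zero differential.

\begin{lemma}\label{coind}
For all $n\ge0$, evaluation gives an isomorphism
\[
 \Ext^n_{\Int}(\mathcal M,\h(cW))\cong\Ext^n_{\bar S}(\mathcal M_{123},W).
\]
\end{lemma}

\begin{proof}
Maps $N\to cW$ are the same as maps $N_3\to W$. For $Q\in\Int$ the complex
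$Q_3$ is free with zero differential, so
$\Hom(Q,cW)=\Hom_{\bar S}(H_*Q_3,W)$. Since $H_*Q_3=(\h Q)_{123}$, this is
the formula for the right adjoint of $\mathcal M\mapsto\mathcal M_{123}$.
Both adjoint functors are exact, the right one because $H_*Q_3$ is free.
Hence the adjunction extends to $\Ext$-groups.
\end{proof}

\subsection{Realizability and Yoneda products}
Let $U,V,W$ be $\bar S$-modules that are finite-dimensional over $\Q$. Let
\begin{equation}\label{threefold}
 0\to\Omega\to E_3\to E_2\to E_1\to U\to0
\end{equation}
be an exact sequence of such modules, with class
$\gamma\in\Ext^3(U,\Omega)$. Suppose that we are given finitely many classes
\[
 \xi_1,\dots,\xi_r\in\Ext^2(U,V),\qquad\eta_i\in\Ext^2(V,W),\qquad
 e_k\in\Ext^1(\Omega,W),
\]
and integers $\beta^k_{ij}$, such that
\begin{equation}\label{structure}
 \eta_i\xi_j=\sum_k\beta^k_{ij}\,e_k\gamma\qquad\text{for all }i,j.
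\end{equation}
These $\Ext$-groups are the same over $S$ and over $\bar S$.

\begin{proposition}\label{reduction}
There are finitely generated subgroups $\Lambda\subseteq\Ext^2(U,V)$ and
$\Lambda'\subseteq\Ext^2(V,W)$, an exact module $M'$ of finite type, and an
algorithm that assigns an exact module $M_c$ of finite type to each tuple
$c=(c_k)$ of integer $a\times a$-matrices, such that the following holds for
all $a,b\ge1$, all $c$, and all subrings $R\subseteq\Q$.
\begin{enumerate}
\item Suppose that there are $b\times a$-matrices $\bx_j$ and
$a\times b$-matrices $\by_i$ over $R$ with
$\sum_{i,j}\beta^k_{ij}\by_i\bx_j=c_k$ for all $k$. Then
$(M_c\oplus M'^{\,b})\otimes R$ is realizable.
\item Suppose that $(M_c\oplus M'^{\,b})\otimes R$ is realizable. Then there
are a $b\times a$-matrix $\xi$ with entries in $R\Lambda$ and an
$a\times b$-matrix $\eta$ with entries in $R\Lambda'$ such that
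$\eta\xi=\sum_kc_k\otimes e_k\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: rational objects.}
We begin with bounded $\Z$-graded complexes. Let $\sA$ be the diagram
\[
 E_1\longrightarrow[E_2\to E_1]\longrightarrow[E_3\to E_2\to E_1],
\]
with $E_1$ in degree $0$. Put $\sB=cV[1]$ and $\sC=cW[2]$. The complex
$\sA_3$ has homology $U$ in degree $0$ and $\Omega$ in degree $2$, and it is
the fibre of $\gamma\colon U\to\Omega[3]$. The composite of $\sA_3\to U$
with $(\xi_j)_j\colon U\to V^r[2]$ defines a map $\sA\to\sB^r[1]$. Complete
it to a triangle
\begin{equation}\label{universal}
 \sB^r\to\sA'\xrightarrow{p}\sA\to\sB^r[1].
\end{equation}
Then $\sA'_3$ lies in a triangle
\[
 V^r[1]\oplus\Omega[2]\to\sA'_3\to U\xrightarrow{((\xi_j)_j,\,\gamma)}
 V^r[2]\oplus\Omega[3].
\]
By \eqref{structure} there is a map $\sA_3'\to W[3]$ that restricts to
$\eta_i\pr_j$ on $V^r[1]$ and to $-\sum_k\beta^k_{ij}e_k$ on $\Omega[2]$. It
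defines a map $\zeta_{ij}\colon\sA'\to\sC[1]$. The homology of its fibre, at
the vertex $3$, consists of $U$ in degree $0$, $V^r$ in degree $1$, and an
extension of $\Omega$ by $W$ in degree $2$. This extension has class
$\pm\sum_k\beta^k_{ij}e_k$, with a sign independent of $i$ and $j$.

Now pass to $\F(\bar S)$ and apply Lemma~\ref{coind}. The last map in
\eqref{universal} vanishes on homology at the vertex $3$, and the resulting
extension splits for degree reasons. So this map is a ghost for $\h$, with
class zero. The maps $\zeta_{ij}$ are ghosts as well. Let
$\bar\varepsilon_k\in\Ext^1_\Int(\h\sA,\h\sC)$ correspond to
$(0,e_k)\in\Ext^1(U\oplus\Omega,W)$. After changing the sign of all
$\zeta_{ij}$ if necessary, we have
\begin{equation}\label{relations}
 \zeta_{ij}|_{\sB^r}=\omega_i\pr_j,\qquad
 [\zeta_{ij}]=p^*\sum_k\beta^k_{ij}\bar\varepsilon_k,
\end{equation}
where $\omega_i\colon\sB\to\sC[1]$ is induced by $\pm\eta_i$.

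The extension $\bar\varepsilon_k$ splits on the even part of the entry
$[1,2]$. Indeed, the extension on that entry is the pull-back of $(0,e_k)$
along the inclusion $U\to U\oplus\Omega$.

\emph{Step 2: integral forms.}
By Lemma~\ref{lattice}, there are finite objects $A,B,C\in\D(X)$ with
rationalizations $\Phi\sA,\Phi\sB,\Phi\sC$. The same lemma shows that a
non-zero multiple of $\Phi\sA\to\Phi\sB^r[1]$ comes from a ghost
$A\to B^r[1]$ with class zero. We absorb this multiple into the isomorphism
$B_\Q\cong\Phi\sB$. We obtain a triangle
\[
 B^r\to A'\xrightarrow{p}A\to B^r[1]
\]
that rationalizes to the image of \eqref{universal} under $\Phi$, and a
section $s\colon FA\to FA'$ of $Fp$.

For $D\in\D(X)$ and an interval $I$, let $D_I$ be the $T$-diagram of spectra
$z\mapsto D(O_z\times I)$. We claim that there are an integer $n\ge1$, maps
$\zeta_{ij}\colon A'\to C[1]$ and $\omega_i\colon B\to C[1]$, and classes
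$\varepsilon_k\in\Ext^1(FA,FC)$ with the following properties.
\begin{enumerate}
\item[(a)] They rationalize to $n$ times the images under $\Phi$ or $\Psi$
of $\zeta_{ij}$, $\omega_i$ and $\bar\varepsilon_k$ from Step~1.
\item[(b)] The $\zeta_{ij}$ are ghosts, and \eqref{relations} holds with
$B$ and $\varepsilon_k$ in place of $\sB$ and $\bar\varepsilon_k$.
\item[(c)] The extension of the $T$-diagram $\pi_0A_{12}$ by $\pi_0C_{12}$
given by $\varepsilon_k$ splits.
\end{enumerate}
Clearing denominators achieves (a). Conditions (b) and (c) ask for the
vanishing of finitely many elements that depend linearly on the chosen
data. They vanish rationally by Step~1 and \eqref{localsystem}. The relevant
$\Hom$- and $\Ext^1$-groups commute with rationalization, so these elements
are torsion. Multiplying all data by a further integer kills them.

Let $M'=FB$, and let $M_c$ be the extension of $FA^a$ by $FC^a$ with class
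$\sum_kc_k\otimes\varepsilon_k$. It is exact and of finite type. Fix a finite
presentation $0\to P_1\to P_0\to FA\to0$ with $P_0$ free, and homomorphisms
$P_1\to FC$ that represent the $\varepsilon_k$. Then $M_c$ is a push-out,
which can be computed from $c$ and these fixed finite data.

\emph{Step 3: proof of \textup{(1)}.}
Tensor all objects with $R$, and omit this from the notation. Then matrices
over $R$ act on their powers. Let $A''$ be the homotopy push-out of
\[
 B^b\xleftarrow{\ \sum_j\bx_j\otimes\pr_j\ }(B^r)^a\longrightarrow A'^{\,a}.
\]
It lies in a triangle $B^b\to A''\to A^a\to B^b[1]$ whose last map is a
ghost. The section $s$ induces a decomposition $FA''=FB^b\oplus FA^a$.

By the first identity in \eqref{relations}, the maps
\[
 \sum_i\by_i\otimes\omega_i\colon B^b\to C^a[1],\qquad
 \sum_{i,j}\by_i\bx_j\otimes\zeta_{ij}\colon A'^{\,a}\to C^a[1]
\]
agree on $(B^r)^a$. So they extend to a map $\zeta\colon A''\to C^a[1]$.
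Restricting $\zeta_{ij}$ to $B^r$ shows that each $\omega_i$ is a ghost with
class zero. Hence $\zeta$ is a ghost whose class vanishes on $FB^b$. On
$FA^a$, its class is
\[
 \sum_{i,j,k}\beta^k_{ij}\by_i\bx_j\otimes\varepsilon_k
 =\sum_kc_k\otimes\varepsilon_k.
\]
The fibre of $\zeta$ therefore realizes $(M_c\oplus M'^{\,b})\otimes R$.

\emph{Step 4: proof of \textup{(2)}.}
Let $D$ realize $(M_c\oplus M'^{\,b})\otimes R$. In this step we write $V$
for $V^b$, and $U,W,\Omega,E_i$ for their $a$th powers. Put
$e=n\sum_kc_k\otimes e_k$, and let $E_4$ be the extension of $\Omega$ by $W$
with class $e$. Put $\Omega'=\ker(E_2\to E_1)$. Cutting \eqref{threefold} at
$\Omega'$ gives classes $\gamma'\in\Ext^2(U,\Omega')$ and
$\gamma''\in\Ext^1(\Omega',\Omega)$ with $\gamma=\pm\gamma''\gamma'$.

By (a), $FD\otimes\Q$ is the image under $\Psi$ of the direct sum of
$\h\sB^b$ and an extension of $\h\sA^a$ by $\h\sC^a$. By
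\eqref{localsystem}, the rational homotopy groups of the diagrams $D_I$ are
the following local systems:
\[
\begin{array}{c|ccccc}
I&\{1\}&[1,2]&[1,3]&\{2\}&\{3\}\\\hline
\text{even}&G_1&G&U\oplus E_4&0&E_3\\
\text{odd}&V&\Omega'\oplus V&V&E_2&0
\end{array}
\]
Here $G_1$ is an extension of $E_1$ by $W$, and $G$ is an extension
$0\to W\xrightarrow{\iota}G\xrightarrow{\varpi}U\to0$. All six-term maps
respect the summand $\h\sB^b$, the submodule $\h\sC^a$ and the quotient
$\h\sA^a$. Let
\[
 \kappa_0\in\Ext^2(G,\Omega'\oplus V),\qquad
 \kappa_1\in\Ext^2(\Omega'\oplus V,G)
\]
be the rationalized k-invariants of $D_{12}$. We determine their components
at $\Omega'$.

The triangle $D_{\{2\}}[-1]\to D_{\{1\}}\to D_{12}$ gives the exact sequence
\[
 0\to\Omega'\to E_2\to G_1\to G\to0.
\]
It maps to $0\to\Omega'\to E_2\to E_1\to U\to0$, by the identity on
$\Omega'$ and by $\varpi$ on $G$. Lemma~\ref{kinv}(2) in degree $0$ gives
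$\pr_{\Omega'}\kappa_0=\pm\gamma'\varpi$.

The triangle $D_{123}\to D_{\{3\}}\to D_{12}[1]$ gives the exact sequence
\[
 0\to G\to U\oplus E_4\to E_3\to\Omega'\to0.
\]
The sequence $0\to W\to E_4\to E_3\to\Omega'\to0$ maps to it, by $\iota$ on
$W$ and by the identity on $\Omega'$. Lemma~\ref{kinv}(2) in degree $2$
gives $\kappa_1\inc_{\Omega'}=\pm\iota e\gamma''$.

Lemma~\ref{kinv}(1) now says that
\[
 0=\kappa_1\kappa_0=\pm\iota\,e\gamma\,\varpi+
 (\kappa_1\inc_V)(\pr_V\kappa_0).
\]
So for any section $\sigma$ of $\varpi$ and any retraction $\rho$ of
$\iota$,
\begin{equation}\label{product}
 e\gamma=\pm(\rho\kappa_1\inc_V)(\pr_V\kappa_0\sigma).
\end{equation}

It remains to bound denominators. By (c), the diagram
$\pi_0D_{12}\cong\pi_2D_{12}$ has $(\pi_0A_{12})^a\otimes R$ and
$(\pi_0C_{12})^a\otimes R$ as direct summands, in a way that provides such
maps $\sigma$ and $\rho$. The diagram $\pi_1D_{12}$ has
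$(\pi_1B_{12})^b\otimes R$ as a direct summand, which provides $\inc_V$ and
$\pr_V$. The k-invariants are defined before rationalization. Hence the
matrix entries of the two factors in \eqref{product} are rationalizations of
maps of diagrams of spectra
\[
 \pi_0A_{12}\otimes R\to(\pi_1B_{12}\otimes R)[2],\qquad
 \pi_1B_{12}\otimes R\to(\pi_0C_{12}\otimes R)[2].
\]
Let $\Lambda$ be the image in $\Ext^2$ of the first group of maps for
$R=\Z$. Let $\Lambda'$ be $1/n$ times the image of the second. By
Lemma~\ref{kinv}(3), both are finitely generated, and for general $R$ the
entries lie in $R\Lambda$ and $nR\Lambda'$. Neither group depends on $a$,
$b$, $c$ or $R$. Dividing \eqref{product} by $n$ proves (2).
\end{proof}

\section{Realization and Diophantine equations}\label{dioph}

\subsection{A universal system of matrix equations}
Let $p_1,\dots,p_5$ be integer $a\times a$-matrices. Consider the following
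sixteen equations in unknown $a\times a$-matrices $\bx_0,\dots,\bx_7$ and
$\by_0,\dots,\by_7$:
\begin{equation}\label{system}
\begin{gathered}
 \by_0\bx_0=1,\qquad\by_i\bx_0-\by_0\bx_i=0\quad(1\le i\le7),\qquad
 \by_0\bx_i=p_i\quad(1\le i\le4),\\
 \by_1\bx_5-\by_5\bx_1=0,\qquad\by_5\bx_2-\by_0\bx_6=0,\\
 \by_5\bx_6-\by_0\bx_7=0,\qquad\by_3\bx_7+\by_4\bx_6=p_5.
\end{gathered}
\end{equation}
We write them as $\sum_{i,j}\beta^k_{ij}\by_i\bx_j=c_k$ for $1\le k\le16$.
The integers $\beta^k_{ij}$ do not depend on $a$ or on the $p_i$.

\begin{lemma}\label{matrices}
Given $q\ge1$ and a polynomial $f$ with integer coefficients, one can
compute a multiple $a$ of $6$ and matrices $p_1,\dots,p_5$ such that the
following holds for all subrings $R\subseteq\Q$. If $f$ has a zero over $R$,
then \eqref{system} has a solution over $R$. If \eqref{system} has a
solution with entries in $q^{-1}R$, then $f$ has a zero over $R$.
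\end{lemma}

\begin{proof}
Introduce a new variable for each step in the evaluation of $f$, and express
a product $w=uv$ by the equations $s=u+v$ and $2w=s^2-u^2-v^2$. Choose $m$
with $2^{2^m}>q^2$. For each original variable $z$, add variables for its
successive squares $z^2,z^4,\dots,z^{2^m}$. After padding with unused
variables and trivial equations, we get a system with integer coefficients
\begin{equation}\label{diagonal}
 \sum_{j=1}^a(P_{ij}z_j^2+P'_{ij}z_j)=r_i\qquad(1\le i\le a),
\end{equation}
where $6$ divides $a$. A zero of $f$ over $R$ extends to a solution over
$R$. Conversely, take a solution in $q^{-2}R$. It restricts to a rational
zero of $f$. If a coordinate $z$ of this zero had negative valuation at a
prime $\ell$ that is not invertible in $R$, then $z^{2^m}\in q^{-2}R$ would
force $\ell^{2^m}\le q^2$. So the zero lies over $R$.

Let $p_1=\operatorname{diag}(1,\dots,a)$, let $p_2$ have all entries $1$, and
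let $p_3=P$ and $p_4=P'$. Let $p_5$ have all entries of its $i$th row equal
to $r_i$. Given a rational solution of \eqref{system}, put
$\bz_i=\by_0\bx_i=\by_i\bx_0$. Since the matrices are square,
$\bx_0\by_0=1$, and so $\by_i\bx_j=\bz_i\bz_j$. We have $\bz_i=p_i$ for
$1\le i\le4$. The last four equations now say that $\bz_5$ is diagonal, that
$\bz_6=\bz_5p_2$ and $\bz_7=\bz_5^2p_2$, and that the diagonal of $\bz_5$
solves \eqref{diagonal}. If the solution of \eqref{system} lies in
$q^{-1}R$, then this diagonal lies in $q^{-2}R$. In the other direction, a
solution of \eqref{diagonal} determines such matrices $\bz_i$, with
$\bz_0=1$, and we may take $\bx_i=\by_i=\bz_i$.
\end{proof}

\subsection{The system as a Yoneda product}
In what follows, $i,j$ run from $0$ to $7$, $k$ from $1$ to $16$, and
$\mu,\nu$ from $1$ to $6$.

\begin{lemma}\label{modules}
For some $d$ there are finite-dimensional modules $U,V,W$ and an exact
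sequence \eqref{threefold} over $\Q[\tau_1,\dots,\tau_d]$, with all
variables acting nilpotently, that have the following properties.
\begin{enumerate}
\item There are $\xi_{j\nu}\in\Ext^2(U,V)$, $\eta_{i\mu}\in\Ext^2(V,W)$ and
$e_k\in\Ext^1(\Omega,W)$ with
$\eta_{i\mu}\xi_{j\nu}=\delta_{\mu\nu}\sum_k\beta^k_{ij}e_k\gamma$.
\item There are linear forms $x_{j\mu}$ on $\Ext^2(U,V)$, $y_{i\mu}$ on
$\Ext^2(V,W)$ and $w_k^*$ on $\Ext^4(U,W)$ such that
$w_k^*(e_{k'}\gamma)=\delta_{kk'}$ and
\[
 w_k^*(\eta\xi)=\sum_{i,j,\mu}\beta^k_{ij}\,y_{i\mu}(\eta)\,x_{j\mu}(\xi)
 \qquad\text{for all }\xi,\eta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W_0=\Q^{16}$, with basis $(w_k)$, and put
$\varphi_i=(\sum_k\beta^k_{ij}w_k)_j\in W_0^8$. Choose a finite set
$\mathcal L$ of linear forms $\ell=(\ell_0,\dots,\ell_7)$ on $W_0^8$ whose
common kernel is the span of the $\varphi_i$. Let $S''$ be the polynomial
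ring over $\Q$ in variables $s_{\ell j}$, and let $\mathfrak m$ be the ideal
that they generate. Put
\[
 U=S''/\mathfrak m^2,\qquad
 V=\Bigl(\bigoplus_jUv_j\Bigr)\Big/\Bigl\langle\sum_js_{\ell j}v_j\Bigm|
 \ell\in\mathcal L\Bigr\rangle,\qquad W=W_0\oplus\Q^{\mathcal L}.
\]
Here $\mathfrak m$ annihilates $\Q^{\mathcal L}$, and $s_{\ell j}$ sends
$w\in W_0$ to $\ell_j(w)$ times the basis vector indexed by $\ell$.

We have $\Hom(U,V)=V$ and $\Hom(U,W)=W$. A homomorphism
$\varphi\colon V\to W$ is the same as a tuple $(\varphi(v_j))_j\in W^8$
whose component in $W_0^8$ lies in the span of the $\varphi_i$. In
particular, each $\varphi_i$ is a homomorphism. Choose linear forms $y_i$
such that this component is $\sum_iy_i(\varphi)\varphi_i$. Define $x_j(v)$
by $v\equiv\sum_jx_j(v)v_j$ modulo $\mathfrak mV$. Then the component of
$\varphi(v)$ in $W_0$ is
\begin{equation}\label{evaluation}
 \sum_{i,j,k}\beta^k_{ij}\,y_i(\varphi)\,x_j(v)\,w_k.
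\end{equation}

Adjoin four more variables $\tau_1,\dots,\tau_4$, acting by zero on $U$, $V$
and $W$, and rename the $s_{\ell j}$ as $\tau_5,\dots,\tau_d$. By the
K\"unneth formula, the $\Ext$-groups between these three modules are
\[
 \Ext^*={\textstyle\bigwedge}(\theta_1,\dots,\theta_4)\otimes\Ext^*_{S''},
\]
compatibly with products. The class $\theta_m\otimes\mathrm{id}_U$ is
represented by $E_m=U\otimes\Q[\tau_m]/(\tau_m^2)$. Splicing these
extensions for $m=1,2,3$ gives \eqref{threefold}, with $\Omega=U$. Put
$e_k=\theta_4\otimes w_k$. Then $e_k\gamma=\Theta\otimes w_k$ for a
generator $\Theta$ of $\bigwedge^4$. Choose bases $(\alpha_\mu)$ and
$(\alpha'_\mu)$ of the six-dimensional space $\bigwedge^2$ with
$\alpha'_\mu\alpha_\nu=\delta_{\mu\nu}\Theta$. Then
$\xi_{j\nu}=\alpha_\nu\otimes v_j$ and
$\eta_{i\mu}=\alpha'_\mu\otimes\varphi_i$ satisfy (1).

For (2), write the components of $\xi$ and $\eta$ in
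$\bigwedge^2\otimes\Hom_{S''}$ as $\sum_\mu\alpha_\mu\otimes v^\mu$ and
$\sum_\mu\alpha'_\mu\otimes\varphi^\mu$. No other components contribute to
the part of $\eta\xi$ in $\bigwedge^4\otimes\Hom_{S''}(U,W)$. So that part
is $\Theta\otimes\sum_\mu\varphi^\mu(v^\mu)$. Let $w_k^*$ be the coefficient
of $\Theta\otimes w_k$, and put $x_{j\mu}(\xi)=x_j(v^\mu)$ and
$y_{i\mu}(\eta)=y_i(\varphi^\mu)$. Now (2) follows from
\eqref{evaluation}.
\end{proof}

\subsection{Undecidability}

\begin{theorem}\label{main}
There are a finite $T_0$-space $X$ and an algorithm that assigns to each
polynomial $f$ with integer coefficients an exact module $M_f$ of finite
type, such that for every subring $R\subseteq\Q$ the module $M_f\otimes R$
is realizable if and only if $f$ has a zero over $R$. In particular, it is
undecidable whether an exact module of finite type over this space is
realizable.
\end{theorem}

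\begin{proof}
Take $d$ from Lemma~\ref{modules}, and take $X$ and $g$ from
Section~\ref{torus} for this $d$. Choose $\lambda\in(\Q^\times)^d$ with
$g(\lambda)\ne0$, and let $t_m$ act as $\lambda_m+\tau_m$. The modules of
Lemma~\ref{modules} become $\bar S$-modules. Their $\Ext$-groups are
unchanged, since these depend only on the local ring at $\lambda$.

Apply Proposition~\ref{reduction} to the classes in
Lemma~\ref{modules}(1). Choose $q\ge1$ such that all $x_{j\mu}(\Lambda)$ and
$y_{i\mu}(\Lambda')$ lie in $q^{-1}\Z$. None of these choices depends on
$f$. Given $f$, compute $a$ and $c=(c_k)$ by Lemma~\ref{matrices}, and put
\[
 b=a/6,\qquad M_f=M_c\oplus M'^{\,b}.
\]

Suppose that $f$ has a zero over $R$. Then \eqref{system} has a solution
over $R$. Cut each $\bx_j$ into six blocks $\bx_{j\mu}$ of $b$ rows, and
each $\by_i$ into six blocks $\by_{i\mu}$ of $b$ columns. Then
\begin{equation}\label{blocks}
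 \sum_{i,j,\mu}\beta^k_{ij}\,\by_{i\mu}\bx_{j\mu}=c_k
 \qquad\text{for all }k.
\end{equation}
By Proposition~\ref{reduction}(1), $M_f\otimes R$ is realizable.

Conversely, suppose that $M_f\otimes R$ is realizable. Take $\xi$ and $\eta$
from Proposition~\ref{reduction}(2), and apply $x_{j\mu}$ and $y_{i\mu}$ to
their entries. This gives matrices $\bx_{j\mu}$ and $\by_{i\mu}$ with
entries in $q^{-1}R$. They satisfy \eqref{blocks} by
Lemma~\ref{modules}(2). Joining the blocks gives a solution of
\eqref{system} by $a\times a$-matrices with entries in $q^{-1}R$. By
Lemma~\ref{matrices}, $f$ has a zero over $R$.

The last assertion follows from the case $R=\Z$ and Theorem~\ref{DPRM}.
\end{proof}

\begin{cor}\label{consequences}
Over the space $X$ of Theorem~\ref{main}, the following statements hold.
\begin{enumerate}
\item Every $M_f$ is a direct summand of a realizable module of finite type.
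Hence the range of $\FK$ is not closed under direct summands. In particular,
it is not characterized by the exactness of any family of sequences of
natural transformations.
\item There is a module $M$ of finite type that is not realizable, although
$M\otimes\Z_{(\ell)}$ is realizable for every prime $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Put $\bz_{00}=1$, $\bz_{0i}=\bz_{i0}=p_i$ for $1\le i\le4$, and
$\bz_{37}=p_5$. Let all other $\bz_{ij}$ be zero. Then
$\sum_{i,j}\beta^k_{ij}\bz_{ij}=c_k$ for all $k$. Let
$\bx_{j1}\colon\Z^a\to\Z^{8a}$ be the inclusion of the $j$th block, let
$\by_{i1}=(\bz_{i0},\dots,\bz_{i7})$, and let the matrices with $\mu\neq1$
be zero. These satisfy \eqref{blocks}. By
Proposition~\ref{reduction}(1), the module $M_c\oplus M'^{\,8a}$ is
realizable, and it contains $M_f$ as a direct summand. For $f=1$ this summand
is not realizable. Exactness of a sequence passes to direct summands.

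(2) Take $M=M_f$ for $f=(2z-1)(3z-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKred}
S.~E. Arklint, R.~Bentmann and T.~Katsura,
\emph{Reduction of filtered K-theory and a characterization of
Cuntz--Krieger algebras}, arXiv:1301.7223.

\bibitem{ABKrange}
S.~E. Arklint, R.~Bentmann and T.~Katsura,
\emph{The K-theoretical range of Cuntz--Krieger algebras}, arXiv:1309.7162.

\bibitem{BKS}
D.~Benson, H.~Krause and S.~Schwede,
\emph{Realizability of modules over Tate cohomology},
Trans. Amer. Math. Soc. \textbf{356} (2004).

\bibitem{Ben}
R.~Bentmann, \emph{Projective dimension in filtrated K-theory},
arXiv:1210.4785.

\bibitem{BK}
R.~Bentmann and M.~K\"ohler,
\emph{Universal coefficient theorems for C*-algebras over finite topological
spaces}, arXiv:1101.5702.

\bibitem{BM}
R.~Bentmann and R.~Meyer,
\emph{A more general method to classify up to equivariant KK-equivalence},
Doc. Math. \textbf{22} (2017); arXiv:1405.6512.

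\bibitem{CKMVW}
M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'inek and
U.~Wagner, \emph{Extendability of continuous maps is undecidable},
Discrete Comput. Geom. \textbf{51} (2014); arXiv:1302.2370.

\bibitem{LN}
M.~Land and T.~Nikolaus,
\emph{On the relation between K- and L-theory of C*-algebras},
Math. Ann. \textbf{371} (2018).

\bibitem{Mat}
Yu.~V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem{MN09}
R.~Meyer and R.~Nest,
\emph{C*-algebras over topological spaces: the bootstrap class},
M\"unster J. Math. \textbf{2} (2009); arXiv:0712.1426.

\bibitem{MN12}
R.~Meyer and R.~Nest,
\emph{C*-algebras over topological spaces: filtrated K-theory},
Canad. J. Math. \textbf{64} (2012); arXiv:0810.0096.

\bibitem{Nad}
G.~Nadareishvili,
\emph{Localizing subcategories in the bootstrap category of filtered
C*-algebras}, arXiv:1602.00407.

\bibitem{OAI}
OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint,
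September 2026, github.com/openai/math.

\bibitem{Opp}
S.~Oppermann, \emph{Lower bounds for Auslander's representation dimension},
Duke Math. J. \textbf{148} (2009).

\end{thebibliography}

\end{document}
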